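\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\cl}{cl}
\newcommand{\N}{\mathbb N}
\newcommand{\cat}{{}^\frown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\title{The Induced Ramsey Theorem for Countable Hosts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Induced Ramsey Theorem provides, for each finite graph $H$, a finite host graph in which every two-coloring of the edges leaves a monochromatic induced copy of $H$. Erd\H os, Hajnal and P\'osa showed in 1975 that some countable graphs have a countable host and that others do not.

We determine which ones do. Call a set of vertices open if each of its members has only finitely many neighbors outside it. Then $H$ has a countable host exactly when the neighborhood of each vertex is a finite Boolean combination of open sets. The same condition settles the off-diagonal problem, for any finite number of colors.

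It follows that all countable forests, $C_4$-free graphs and line graphs have countable hosts, while some planar graphs have none. We also show that having a countable host is a complete analytic property, so that no countable list of forbidden induced subgraphs describes it.
\end{abstract}

\maketitle

\section{Introduction}

All graphs are simple, and ``countable'' includes finite. We write $N(v)$ for the set of neighbors of a vertex $v$, and $\N=\{0,1,2,\ldots\}$.

\begin{definition}
We write $G\rightarrowtail(H_1,\ldots,H_r)$ if, whenever the edges of $G$ are colored with $1,\ldots,r$, there is an $i$ and an induced copy of $H_i$ in $G$ all of whose edges have color $i$. We call $G$ a \emph{host} for $H$ if $G\rightarrowtail(H,H)$.
\end{definition}

Every finite graph has a finite host.\footnote{This was proved independently by Deuber \cite{Deu75}, by Erd\H os, Hajnal and P\'osa \cite{EHP75}, and by R\"odl \cite{Rod73}.} For countable graphs the situation is mixed.

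\begin{theorem}[Erd\H os, Hajnal and P\'osa \cite{EHP75}]\label{EHP}
The complete bipartite graph $K_{\omega,\omega}$ has no countable host. On the other hand, if $H_1,H_2$ are countable and $H_1$ is locally finite, then $G\rightarrowtail(H_1,H_2)$ for some countable $G$.
\end{theorem}

This leaves the problem of locating the boundary: which countable graphs have a countable host? The Rado graph $R$ contains an induced copy of every countable graph, so it is equivalent to ask which graphs have $R$ as a host.

The closest later result is due to Pouzet and Sauer \cite{PS96}. They proved that every finite coloring of the edges of $R$ takes at most two colors on some copy of $R$, and that the two-coloring of \cite{EHP75}, which compares an enumeration with a lexicographic order, is essentially the only one that cannot be simplified. What remains is to recognize, from the graph $H$ itself, whether it fits into one class of that coloring. We know of no earlier solution to this problem. Ours uses the following topology.

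\begin{definition}
Let $H$ be a countable graph. A set $U\subseteq V(H)$ is \emph{open} if every $u\in U$ has only finitely many neighbors outside $U$. A set is \emph{constructible} if it is a Boolean combination of finitely many open sets. We call $H$ \emph{stratified} if $N(v)$ is constructible for every vertex $v$.
\end{definition}

The open sets are closed under unions and finite intersections. A set $C$ is closed exactly when it contains every vertex with infinitely many neighbors in $C$. In particular, finite sets are closed.

\begin{theorem}\label{Main}
Let $r\geq2$, and let $H_1,\ldots,H_r$ be countable graphs, each with at least one edge. Then these three conditions are equivalent:
\begin{enumerate}
\item $G\rightarrowtail(H_1,\ldots,H_r)$ for some countable graph $G$.
\item $R\rightarrowtail(H_1,\ldots,H_r)$.
\item There is at most one $i$ for which $H_i$ is not stratified.
\end{enumerate}
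In particular, a countable graph has a countable host if and only if it is stratified.
\end{theorem}

An edgeless graph is stratified and is its own host, so the last sentence needs no exception.

The obstruction can also be described without topology. A \emph{bush} is a countable rooted tree with no infinite path in which each vertex has either infinitely many children or none. If a bush is a subgraph of $H$, not necessarily induced, we say that it \emph{alternates $n$ times} on $P\subseteq V(H)$ if every path from its root to a leaf has at least $n$ edges with exactly one end in $P$.

\begin{theorem}\label{Bushes}
A countable graph $H$ has no countable host if and only if it has a vertex $v$ such that, for every $n$, some bush in $H$ alternates $n$ times on $N(v)$.
\end{theorem}

Both halves of Theorem \ref{EHP} are special cases, and both can now be strengthened.

\begin{corollary}\label{Classes}
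A countable graph has a countable host in each of the following cases:
\begin{enumerate}
\item It has no $K_{2,\omega}$ subgraph. This covers forests and all $C_4$-free graphs.
\item Each neighborhood is finite or cofinite.
\item It is a line graph.
\end{enumerate}
However, there is a countable planar bipartite graph with no $K_{3,3}$ subgraph and no countable host.
\end{corollary}

Bushes can have any countable ordinal as their height, and one might hope for a criterion which avoids them. Our last result limits this hope. We regard the graphs on $\N$ as points of a Cantor space in the usual way.

\begin{theorem}\label{Complete}
The set of graphs on $\N$ which have a countable host is complete analytic, and the hardness is witnessed by graphs with no $K_4$ minor. Consequently this set is not Borel, and it is not defined by any countable family of forbidden induced subgraphs.
\end{theorem}

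Section \ref{Necessity} contains the short proof that (1) implies (3) in Theorem \ref{Main}. In Section \ref{Walks} we compute closures by transfinite recursion, relate them to bushes, and give the examples. There we also derive Theorem \ref{Bushes}, Corollary \ref{Classes} and Theorem \ref{Complete} from Theorem \ref{Main}. Section \ref{Sufficiency}, which does not depend on Section \ref{Walks}, completes the proof of Theorem \ref{Main}.

\section{Graphs with countable hosts are stratified}\label{Necessity}

The coloring in the next proof is the lexicographic one from \cite{EHP75}. The point is that it imposes a topological condition on every monochromatic induced subgraph.

\begin{lemma}\label{Coloring}
Every countable graph $G$ has a two-coloring of its edges in which all monochromatic induced subgraphs are stratified.
\end{lemma}
\begin{proof}
List the vertices as $g_0,g_1,\ldots$. For distinct vertices $x,y$, consider the least $n$ such that $N(g_n)$ contains exactly one of them, and put $x\prec y$ if it contains $y$. If there is no such $n$, order $x$ and $y$ as in the list. Then $\prec$ is a linear order.

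The vertices with prescribed adjacencies to $g_0,\ldots,g_n$ form a $\prec$-convex set, and a convex set is a difference of two final segments. Hence each $N(g_n)$ is a Boolean combination of finitely many final segments. Taking complements, it is also a Boolean combination of finitely many initial segments.

Color an edge $g_ig_j$ with $i<j$ red if $g_i\prec g_j$, and blue otherwise. Let $H$ be an induced subgraph whose edges are all red. If $U$ is a final segment and $u\in U\cap V(H)$, then each neighbor of $u$ in $V(H)\setminus U$ lies $\prec$-below $u$. Since the edge is red, this neighbor precedes $u$ in the list. There are only finitely many such vertices, so $U\cap V(H)$ is open in $H$.

As $H$ is induced, its neighborhoods are the sets $N(g_n)\cap V(H)$ with $g_n\in V(H)$. These are therefore constructible in $H$. If the edges of $H$ are all blue, the same argument applies with initial segments.
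\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(3)$ in Theorem \ref{Main}]
Suppose that $i\neq j$ and neither $H_i$ nor $H_j$ is stratified. Given a countable $G$, use the colors $i$ and $j$ for the coloring in Lemma \ref{Coloring}. There is no monochromatic induced copy of $H_i$ or $H_j$. For any other $k$, the graph $H_k$ has an edge, while no edge of $G$ has color $k$.
\end{proof}

\section{Trees of Walks}\label{Walks}

Fix a countable graph $H$ with vertex set $V$. Closures in $H$ are built up in stages.

\begin{definition}
For $P\subseteq V$ and an ordinal $\alpha$, let $\cl_\alpha(P)$ consist of $P$ together with all vertices which have infinitely many neighbors in $\bigcup_{\beta<\alpha}\cl_\beta(P)$.
\end{definition}

These sets increase with $\alpha$, and they lie inside every closed superset of $P$. They stabilize at a countable ordinal, and their final value is closed. It is therefore the closure $\cl(P)$.

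To test whether $P$ is constructible we take boundaries repeatedly:
\begin{equation}\label{Boundary}
D_0(P)=V,\qquad D_{n+1}(P)=\cl\big(D_n(P)\cap P\big)\cap\cl\big(D_n(P)\setminus P\big).
\end{equation}
This is a decreasing sequence of closed sets. The equivalence of the first and last conditions below is the finite case of Hausdorff's classical analysis of differences (compare \cite[Section 22.E]{Kec95}).

\begin{proposition}\label{Criterion}
For $P\subseteq V$, these conditions are equivalent:
\begin{enumerate}
\item $P$ is constructible.
\item For some $n$, no bush in $H$ alternates $n$ times on $P$.
\item For some $n$, $D_n(P)=\emptyset$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $D_n$ for $D_n(P)$.

Assume (1), with $P$ a Boolean combination of the open sets $U_1,\ldots,U_m$. In any bush in $H$, each non-leaf $x$ has a child which belongs to all the $U_i$ containing $x$. Starting at the root, follow such children until a leaf is reached. Along this path the set $\{i\mid x\in U_i\}$ never shrinks, and it grows whenever membership in $P$ changes. So the bush does not alternate $m+1$ times, and (2) holds.

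For $(2)\Rightarrow(3)$, define a \emph{tree of walks} to be a bush together with a graph homomorphism into $H$ which is injective on the children of each vertex. We count alternations using the images of the vertices.

First, each $x\in\cl_\alpha(Q)$ is the image of the root of a tree of walks whose leaves all map into $Q$. We use induction on $\alpha$. If $x\in Q$, take a single vertex. Otherwise $x$ has infinitely many neighbors in earlier stages, and we join a new root to the roots of their trees.

Next, each $x\in D_n$ is the image of the root of a tree of walks which alternates $n$ times on $P$. This is clear for $n=0$. If $x\in D_{n+1}$, let $Q$ be whichever of $D_n\cap P$ and $D_n\setminus P$ does not contain $x$. Then $x\in\cl(Q)$, so there is a tree of walks from $x$ whose leaves map into $Q$. It alternates at least once. At each leaf, attach a tree given by the inductive hypothesis for $D_n$.

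Finally, every tree of walks contains a bush with the same root and no new leaves on which the homomorphism is injective. To find it, start with the root and add one vertex at a time, arranging that each selected non-leaf receives a new child infinitely often. At each step only finitely many images have been used, so a child with an unused image is available. Thus $D_n\neq\emptyset$ gives a bush in $H$ which alternates $n$ times.

Now assume (3). Every vertex of $D_k\cap P$ lies in $\cl(D_k\cap P)$, so
\[P\cap(D_k\setminus D_{k+1})=D_k\setminus\cl(D_k\setminus P).\]
The right side is a difference of closed sets, and $P$ is the union of these sets over $k<n$. This gives (1).
\end{proof}

Theorem \ref{Bushes} follows by combining Theorem \ref{Main} with Proposition \ref{Criterion}.

For concrete graphs the following observation is often enough.

\begin{lemma}\label{AlmostClosed}
If only finitely many vertices outside $P$ have infinitely many neighbors in $P$, then $P$ is constructible.
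\end{lemma}
\begin{proof}
Let $F$ be the set of these vertices. Both $P\cup F$ and $F$ are closed, and $P$ is their difference.
\end{proof}

\begin{example}\label{Apex}
Let $B$ be the tree of all finite sequences from $\N$, in which $\tau$ is adjacent to its children $\tau\cat n$. For $P\subseteq B$, let $H_P$ be obtained from $B$ by adding a vertex $a$ with $N(a)=P$. Deleting $a$ leaves a tree, so $H_P$ has no $K_4$ minor. In particular it is planar and has no $K_{3,3}$ subgraph.

For $\tau\in B$, only $\tau$ and $a$ can have infinitely many neighbors in $N(\tau)$. By Lemma \ref{AlmostClosed}, $H_P$ is therefore stratified if and only if $P$ is constructible in $H_P$. This fails whenever
\begin{equation}\label{Dense}
B\subseteq\cl(P)\cap\cl(B\setminus P),
\end{equation}
because then $B\subseteq D_n(P)$ for every $n$, by induction.

If $P$ is the set of sequences of even length, then \eqref{Dense} holds and $H_P$ is bipartite.
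\end{example}

\begin{proof}[Proof of Corollary \ref{Classes}]
By Theorem \ref{Main}, we need to check that the graphs listed are stratified. In case (1), only $v$ can have infinitely many neighbors in $N(v)$, so Lemma \ref{AlmostClosed} applies. In case (2), every neighborhood is closed or open.

In case (3), let $H$ be the line graph of $L$, and let $E_x$ be the set of edges of $L$ at $x$. An edge outside $E_x$ meets at most two members of $E_x$, so $E_x$ is closed in $H$. Hence $N(xy)=(E_x\cup E_y)\setminus\{xy\}$ is constructible.

The last assertion is given by Example \ref{Apex}.
\end{proof}

In that example membership in $P$ changes at every step. To prove Theorem \ref{Complete} we let an arbitrary tree decide how long each change is delayed.

\begin{proof}[Proof of Theorem \ref{Complete}]
A graph on $\N$ is stratified if and only if there exists a sequence of open sets such that each neighborhood is a Boolean combination of finitely many of its terms. The condition on the graph and the sequence is Borel. So the stratified graphs form an analytic set.

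The ill-founded trees form a complete analytic subset of the space of nonempty trees $S\subseteq B$, where trees are closed under initial segments \cite[Theorem 27.1]{Kec95}. Given such an $S$, let
\[S^+=\{\tau\in B\mid\text{some }\sigma\in S\text{ has }|\sigma|=|\tau|\text{ and }\sigma(i)\leq\tau(i)\text{ for all }i<|\tau|\}.\]
This is a tree containing $S$, and it is closed under increasing entries. If $S^+$ has an infinite branch, then the members of $S$ lying pointwise below that branch form an infinite, finitely branching tree. By K\"onig's Lemma, $S^+$ is therefore ill-founded if and only if $S$ is.

We assign to each $\tau\in B$ a number $g(\tau)$ and a sequence $\rho(\tau)\in S^+$. Start with $g(\emptyset)=0$ and $\rho(\emptyset)=\emptyset$, and put
\[
\big(g(\tau\cat n),\rho(\tau\cat n)\big)=
\begin{cases}
\big(g(\tau),\rho(\tau)\cat n\big)&\text{if }\rho(\tau)\cat n\in S^+,\\
\big(g(\tau)+1,\emptyset\big)&\text{otherwise.}
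\end{cases}
\]
Let $P=\{\tau\mid g(\tau)\text{ is even}\}$. Whether $\tau\in P$ depends on a finite part of $S$. So, after a fixed identification of $B\cup\{a\}$ with $\N$, the map $S\mapsto H_P$ is continuous. We claim that $H_P$ is stratified if and only if $S$ is ill-founded.

Suppose $S$ is well-founded, and let $Q_k=g^{-1}(k)$. If $\tau\in Q_k$, then each child $\tau'$ of $\tau$ either belongs to $Q_{k+1}$, or belongs to $Q_k$ and has $\rho(\tau')$ of smaller rank in $S^+$ than $\rho(\tau)$. Induction on this rank gives $Q_k\subseteq\cl(Q_{k+1})$. Hence \eqref{Dense} holds, and $H_P$ is not stratified.

Suppose $S$ is ill-founded. Let $I$ be the set of $\tau\in B$ such that $\rho(\tau)$ extends to an infinite branch of $S^+$. If $\tau\in I$, then all but finitely many children of $\tau$ lie in $I$ and have the same value of $g$, because $S^+$ is closed under increasing entries. Apart from its children, $\tau$ has at most two neighbors. Thus $I$ and $I\cap P$ are open.

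Moreover, any child at which $g$ changes has $\rho=\emptyset$, and so belongs to $I$. All children of members of $P$ therefore lie in $P\cup I$, and $P\cup I$ is open too. It follows that
\[P=(I\cap P)\cup\big((P\cup I)\setminus I\big)\]
is constructible, and $H_P$ is stratified. This proves the claim, and with Theorem \ref{Main} it proves completeness.

Finally, the graphs containing an induced copy of some member of a given countable family form an analytic set. If these were exactly the graphs without a countable host, then the graphs with a countable host would form a Borel set, by Souslin's Theorem \cite[Theorem 14.11]{Kec95}. A complete analytic set is not Borel.
\end{proof}

It follows that the recursion for the closure cannot be cut off at any fixed countable stage. Call $H$ \emph{$\alpha$-stratified} if, for each vertex $v$, the sequence \eqref{Boundary} for $P=N(v)$ reaches $\emptyset$ when $\cl_\alpha$ is used in place of $\cl$.

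\begin{corollary}
A countable graph has a countable host if and only if it is $\alpha$-stratified for all $\alpha<\omega_1$. For each $\alpha<\omega_1$, some $\alpha$-stratified planar graph has no countable host.
\end{corollary}
\begin{proof}
Replacing $\cl$ by $\cl_\alpha$ can only shrink the sets $D_n(N(v))$. For a fixed graph only countably many closures enter into these sets, so the replacement changes nothing once $\alpha<\omega_1$ is large enough. The first statement now follows from Proposition \ref{Criterion} and Theorem \ref{Main}.

For fixed $\alpha<\omega_1$, the relation $x\in\cl_\alpha(P)$ is Borel in $H$, $P$ and $x$, by induction on $\alpha$. So the $\alpha$-stratified graphs on $\N$ form a Borel set. Its preimage under the map $S\mapsto H_P$ is Borel and contains all ill-founded trees. It must therefore contain a well-founded tree as well.
\end{proof}

\section{A Proof of the Induced Ramsey Theorem for Stratified Graphs}\label{Sufficiency}

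We use the standard representation of a universal graph on the binary tree, together with Milliken's Theorem, as in Sauer's work \cite{Sau06}. Lemma \ref{Canonical} is a form of the theorem of Pouzet and Sauer \cite{PS96}, and we include its proof to have the exact statement we need. The new step is Lemma \ref{Embedding}.

Let $T$ be the set of finite sequences of $0$'s and $1$'s, indexed from $0$. Let $T_3$ be the set of those of length less than $3$.

\begin{definition}
Let $\Gamma$ be the graph on $T$ in which $s$ and $t$, with $|s|<|t|$, are adjacent if and only if $t(|s|)=1$. Sequences of equal length are not adjacent.

Suppose $st$ is an edge, $|s|<|t|$, and $s$ is not an initial segment of $t$. Let $m$ be the first position at which they differ. The edge is \emph{rising} if $s(m)=0$ and \emph{falling} if $s(m)=1$.

A map $f$ from $T$ or $T_3$ into $T$ is a \emph{strong embedding} if $|f(s)|$ depends only on $|s|$, and $f(s\cat i)$ extends $f(s)\cat i$ whenever $s\cat i$ is in the domain.
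\end{definition}

A strong embedding $f$ is injective, preserves the comparison of lengths, and satisfies $f(t)(|f(s)|)=t(|s|)$ when $|s|<|t|$. So it preserves both adjacency and non-adjacency in $\Gamma$. We need the following case of the theorem of \cite{Mil79}.

\begin{theorem}[Milliken's Theorem]
Given a finite coloring of the strong embeddings $T_3\to T$, there is a strong embedding $f:T\to T$ such that the maps $f\circ e$, for strong embeddings $e:T_3\to T$, all have the same color.
\end{theorem}

\begin{lemma}\label{Canonical}
For every finite coloring $c$ of the edges of $\Gamma$ there are a strong embedding $f:T\to T$ and colors $p,q$ such that $f$ maps every rising edge to an edge of color $p$, and every falling edge to an edge of color $q$.
\end{lemma}
\begin{proof}
Color each strong embedding $e:T_3\to T$ by the pair
\[\Big(c\big(\{e(0),e(11)\}\big),\ c\big(\{e(1),e(01)\}\big)\Big).\]
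Take $f$ from Milliken's Theorem, and let $(p,q)$ be the common color.

Let $st$ be a rising or falling edge with $|s|<|t|$ and first difference at $m$. Write $i=s(m)$ and $j=t(m)$, and set
\[e(\emptyset)=s{\restriction}m,\qquad e(i)=s,\qquad e(j)=t{\restriction}|s|,\qquad e(j1)=t.\]
For the three other sequences $kl$ of length $2$, let $e(kl)$ be $e(k)\cat l$, padded with zeros to length $|t|$. Then $e$ is a strong embedding. The edge $st$ is $\{e(0),e(11)\}$ if it is rising and $\{e(1),e(01)\}$ if it is falling. Its image under $f$ has color $p$ or $q$ accordingly.
\end{proof}

\begin{lemma}\label{Embedding}
Let $H$ be a countable graph.
\begin{enumerate}
\item There is an induced copy of $H$ in $\Gamma$ in which each edge is rising or falling.
\item If $H$ is stratified, there is an induced copy in which all edges are rising, and there is one in which all edges are falling.
\end{enumerate}
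\end{lemma}
\begin{proof}
Let $V=V(H)$. Suppose we are given an enumeration $v_0,v_1,\ldots$ of $V$, a list $X_0,X_1,\ldots$ of subsets of $V$, and positions $\ell_0<\ell_1<\cdots$ with $X_{\ell_i}=N(v_i)$. All of these are finite if $V$ is. We call the terms at the other positions \emph{auxiliary}. Define $w_i\in T$, of length $\ell_i$, by
\[w_i(m)=1\iff v_i\in X_m.\]
For $i<j$ we have $w_j(|w_i|)=1$ if and only if $v_j\in N(v_i)$. So $v_i\mapsto w_i$ is an induced embedding of $H$ in $\Gamma$, whatever the auxiliary terms are.

For (1), take any enumeration, and put $X_{2i}=V\setminus\{v_i\}$ and $\ell_i=2i+1$. If $i<j$, then $w_i$ and $w_j$ differ at position $2i$, so $w_i$ is not an initial segment of $w_j$.

For (2), we build the enumeration and the list together, in rounds. Each round adds finitely much to both, and all auxiliary terms will be open. Fix a well-ordering of $V$ of type at most $\omega$.

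At the start of a round, let $W$ be the set of vertices not yet enumerated. If $W$ is empty we stop. Otherwise let $u$ be its least member, and let $U_1,\ldots,U_n$ be the auxiliary terms listed so far, in order. Write $x\prec y$ if some $U_k$ contains exactly one of $x,y$, and the first such $U_k$ contains $y$. This is the lexicographic comparison of membership patterns, of which there are at most $2^n$.

Since the $U_k$ are open, each vertex $y$ has only finitely many neighbors $x\prec y$. Also, a strictly $\prec$-decreasing sequence has at most $2^n$ terms. Hence only finitely many vertices can be reached from $u$ by strictly $\prec$-decreasing paths inside $W$. Let these vertices, $u$ included, be $d_1,\ldots,d_h$, ordered so that $d_k\prec d_l$ implies $k<l$. Append them to the enumeration in this order. Then append to the list, in turn:
\begin{itemize}
\item the open sets $V\setminus\{d_1\},\ldots,V\setminus\{d_h\}$, as auxiliary terms;
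\item finitely many open sets of which $N(d_1),\ldots,N(d_h)$ are Boolean combinations, also as auxiliary terms;
\item the sets $N(d_1),\ldots,N(d_h)$, whose positions are the next $h$ of the numbers $\ell_i$.
\end{itemize}
The second step is possible because $H$ is stratified. This ends the round. Each round enumerates the least remaining vertex, so all of $V$ is eventually enumerated.

Now let $v_iv_j$ be an edge with $i<j$. Consider the round in which $v_i$ was enumerated, say as $d_k$. At the start of this round $v_j\in W$. We cannot have $v_j\prec v_i$ in this round, since then $v_j$ would also be reachable from $u$ and would have been enumerated before $v_i$.

If $v_i\prec v_j$, then the first auxiliary term separating the two vertices is one of $U_1,\ldots,U_n$, and it contains $v_j$. Otherwise none of $U_1,\ldots,U_n$ separates them. Neither does $V\setminus\{d_l\}$ for $l<k$. So the first auxiliary term separating them is $V\setminus\{d_k\}$, which again contains $v_j$. In both cases this term has a position $m<\ell_i$.

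Each non-auxiliary term is a Boolean combination of auxiliary terms listed before it. Hence no term at a position below $m$ separates $v_i$ from $v_j$. Thus $w_i$ and $w_j$ first differ at $m$, where $w_i(m)=0$, and the edge is rising.

To obtain the second copy, replace every auxiliary term of the finished list by its complement. The first differences stay at the same positions and their values are exchanged, so every edge is now falling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Conditions (1) and (2) are equivalent because $R$ is countable and contains every countable graph as an induced subgraph. We proved $(1)\Rightarrow(3)$ in Section \ref{Necessity}.

Assume (3). We show that $\Gamma\rightarrowtail(H_1,\ldots,H_r)$. Given an $r$-coloring of the edges of $\Gamma$, take $f,p,q$ from Lemma \ref{Canonical}. If $p=q$, apply $f$ to the copy of $H_p$ given by Lemma \ref{Embedding}(1). If $p\neq q$, then at least one of $H_p$ and $H_q$ is stratified. Lemma \ref{Embedding}(2) then gives an induced copy of $H_p$ with only rising edges, or one of $H_q$ with only falling edges, and we apply $f$ to that copy. In each case we obtain an induced copy of some $H_i$ with all edges of color $i$.
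\end{proof}

\section{Further Developments}

The proof of Theorem \ref{Main} is helped by the fact that there are only two relevant types of edge, and that complementing the auxiliary terms exchanges them. If copies of a larger finite graph are colored, Milliken's Theorem still leaves finitely many types \cite{Sau06}. These types also record the order in which different pairs of vertices are separated, and the construction in Lemma \ref{Embedding} does not control that order.

\begin{question}
Let $F$ be a finite graph, for instance a triangle. For which countable graphs $H$ does every finite coloring of the induced copies of $F$ in $R$ become constant on some induced copy of $H$?
\end{question}

The same difficulty appears for hypergraphs, where the links of vertices must be coded as well.

\begin{question}
Which countable $3$-uniform hypergraphs have a countable host?
\end{question}

Lastly, the definition of a host quantifies over all colorings and then over all copies of $H$, so on its face it is a $\boldsymbol\Pi^1_2$ condition. That it is analytic is a consequence of Theorem \ref{Main}. Theorem \ref{Complete} shows that this cannot be improved for planar graphs, while Corollary \ref{Classes} shows that the condition always holds for $C_4$-free graphs. We do not know for exactly which finite graphs $F$ every countable graph without an $F$ subgraph has a countable host.

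\end{document}
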